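\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\lD}{\lambda^{\mathrm{Dir}}}
\newcommand{\lN}{\lambda^{\mathrm{Neu}}}

\begin{document}

\title[Maximizing the second Robin eigenvalue]{Maximizing the second Robin eigenvalue: a shortcut via Rellich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Freitas and Laugesen's theorem that the disk uniquely maximizes the second Robin eigenvalue among simply connected planar Lipschitz domains of given area, for Robin parameter $\alpha/L(\Omega)$ with $|\alpha|\leq 2\pi$. Szeg\H{o}'s trial function is retained. A Rellich identity replaces the analysis of Bessel functions and treats both signs of $\alpha$ together. In the equality case, a difference quotient replaces the theory of Hardy spaces and Smirnov domains.

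The same Rellich identity shows that the disk is not a maximizer when $|\alpha|>2\pi$.
\end{abstract}

\maketitle

\section{\bf Introduction}

On a bounded Lipschitz domain $\Omega$ in the plane, the Robin problem
\[
\begin{split}
-\Delta v & = \lambda v \quad \text{in $\Omega$,} \\
\frac{\partial v}{\partial \nu} + a v & = 0 \qquad \text{on $\partial\Omega$,}
\end{split}
\]
with $a\in\R$ and outward normal $\nu$, has eigenvalues
\[
\lambda_1(\Omega;a)<\lambda_2(\Omega;a)\leq\lambda_3(\Omega;a)\leq\dots\to\infty .
\]
Freitas and Laugesen \cite{FL20} took $a=\alpha/L(\Omega)$, where $L(\Omega)$ is the perimeter, and proved for $|\alpha|\leq 2\pi$ that $\lambda_2$ is largest for the disk among simply connected domains of given area. Their theorem yields Szeg\H{o}'s Neumann inequality \cite{S54} at $\alpha=0$ and Weinstock's Steklov inequality \cite{We54} at $\alpha=-2\pi$.

Their proof transplants an eigenfunction $g(r)e^{i\theta}$ of the disk by a conformal map, following Szeg\H{o}. That construction is brief, and we keep it. Most of the work lies in three other steps, and the purpose of this paper is to replace each of them with an elementary argument.

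First, one must identify the second eigenfunction of the disk. In \cite{FL20} this is imported from the analysis of the Robin spectrum in \cite[Section 5]{FL21}. Here it follows from completing a square.

Second, one must show that transplantation increases the $L^2$ norm, although $g$ is not monotonic when $\alpha>0$. The original argument separates the two signs of $\alpha$. For the positive sign it integrates by parts twice, finds an antiderivative for a product of Bessel functions, and compares the eigenvalue with Bessel zeros. We observe instead that $g^2$ crosses its mean value only once, by a one-line Rellich identity. The gain in the norm is then the integral of a nonnegative function.

Third, one must characterize equality at $\alpha=-2\pi$. For this, \cite{FL20} invokes the Hardy space theory of conformal maps onto rectifiable curves, and the theorem that chord--arc domains satisfy the Smirnov condition. We apply Poisson's formula to a continuous difference quotient of the conformal map, and never need boundary values of its derivative.

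Among later work, the closest is Langford and Laugesen's extension to curved surfaces \cite{LL23}. It adapts the integration by parts from \cite{FL20}, and its equality statement excludes $\alpha=-2\pi$. Vinokurov \cite[Theorem 1.8]{V26} treats equality in Weinstock's inequality on a wider class of domains, starting from the Riesz--Privalov theorem. For the third Robin eigenvalue, see \cite{GL21,KL25,WW26}.

\section{\bf Notation and main results}

Write $A(\Omega)$ for area and $\D$ for the unit disk. As in \cite{FL20}, call $\Omega$ \emph{Jordan--Lipschitz} if it is a bounded Lipschitz domain enclosed by a Jordan curve. Functions may be complex valued, so that the Rayleigh quotient for parameter $\alpha/L(\Omega)$ is
\[
Q[v]=\frac{\int_\Omega|\nabla v|^2\,dx+\big(\alpha/L(\Omega)\big)\int_{\partial\Omega}|v|^2\,ds}{\int_\Omega|v|^2\,dx},\qquad v\in H^1(\Omega).
\]

\subsection*{The second eigenvalue}
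The result to be proved is \cite[Theorem B]{FL20}.

\begin{thmx}[Freitas--Laugesen; $|\alpha|\leq 2\pi$ $\Longrightarrow$ disk is the maximizer]\label{main}
Let $\Omega$ be Jordan--Lipschitz and $-2\pi\leq\alpha\leq2\pi$. Then
\begin{equation}\label{mainineq}
\lambda_2\big(\Omega;\alpha/L(\Omega)\big)A(\Omega)\leq\pi\lambda_2(\D;\alpha/2\pi),
\end{equation}
and the two sides agree precisely when $\Omega$ is a disk.
\end{thmx}

The whole proof is in Sections \ref{disk}--\ref{mainproof}. It rests on two textbook results. The Rayleigh principle says that $\lambda_2$ is the minimum of $Q$ over functions orthogonal to the first eigenfunction, and that every minimizer is an eigenfunction. The Riemann--Carath\'eodory theorem says that conformal maps of $\D$ onto a Jordan domain exist and extend to homeomorphisms of the closures.

\subsection*{The parameter range}
It was suggested in \cite[Section 2]{FL20} that the interval $[-2\pi,2\pi]$ might be enlarged at both ends, and counterexamples were given there for $\alpha\geq32.7$. The Rellich identity reveals that both endpoints are sharp.

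\begin{thmx}[$|\alpha|>2\pi$ $\Longrightarrow$ disk is not a maximizer]\label{sharp}
For each real $\alpha$ with $|\alpha|>2\pi$, inequality \eqref{mainineq} fails on some Jordan--Lipschitz domain.
\end{thmx}

This by-product appears to be new. It is proved in Section \ref{sharpproof} and plays no part in the proof of Theorem \ref{main}.

\section{\bf The second eigenfunction of the disk}\label{disk}

Fix $a\in\R$. By separation of variables, $\D$ has a basis of Robin eigenfunctions of the form $p(r)e^{in\theta}$, with $p$ real and $n\in\Z$. Functions of this form have Rayleigh quotient
\[
Q_n[p]=\frac{\int_0^1\big(p'^{\,2}+n^2p^2/r^2\big)\,r\,dr+a\,p(1)^2}{\int_0^1p^2\,r\,dr},
\]
and so the lowest eigenvalue with $n\neq0$ is $\Lambda=\min Q_1$. Let $g$ be a minimizer. Passing to its absolute value, we may take $g\geq0$. It satisfies
\begin{equation}\label{ode}
r(rg')'=(1-\Lambda r^2)g,\qquad g(0)=0,\qquad g'(1)=-a\,g(1).
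\end{equation}
A zero in $(0,1]$ would be a double zero and force $g\equiv0$, and so $g>0$ there. Put
\[
u=g(r)e^{i\theta},\qquad c=\frac1\pi\int_\D|u|^2\,dx=\int_0^1g^2\,2r\,dr .
\]
Multiplying \eqref{ode} by $2g'$ gives $(r^2g'^{\,2})'=(1-\Lambda r^2)(g^2)'$, which integrates over $(0,1)$ to
\begin{equation}\label{rellich}
\Lambda\big(g(1)^2-c\big)=(1-a^2)\,g(1)^2 .
\end{equation}
This is Rellich's identity \cite{R40} for $u$, or in Bessel notation, Lommel's integral.

\begin{proposition}[Second eigenvalue of the disk]\label{second}
If $a\leq1$ then $\lambda_2(\D;a)=\Lambda$. If $a>-1$ then $\Lambda>0$, while if $a=-1$ then $\Lambda=0$ and one may take $g(r)=r$.
\end{proposition}

\begin{proof}
Since $p(0)=0$, the numerator of $Q_1[p]$ can be written in the two ways
\begin{equation}\label{square}
\int_0^1(p'\mp p/r)^2\,r\,dr+(a\pm1)\,p(1)^2 .
\end{equation}
The upper signs prove the second sentence of the proposition.

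Let $\varphi(r)$ be the first Dirichlet eigenfunction of $\D$, with eigenvalue $\lD$. Then $p=\varphi'$ has $p'+p/r=-\lD\varphi$ and $\int_0^1p^2\,r\,dr=\lD\int_0^1\varphi^2\,r\,dr$. Thus for $a\leq1$, the lower signs give $\Lambda\leq Q_1[\varphi']\leq\lD$. Every radial Robin eigenfunction after the first changes sign, and so is a Dirichlet eigenfunction of a smaller disk. Its eigenvalue therefore exceeds $\lD$. Hence at most one eigenvalue lies below $\Lambda$. Since $\Lambda$ has the two eigenfunctions $u$ and $\overline u$, it equals $\lambda_2$.
\end{proof}

The upper signs in \eqref{square} are used in the same way in \cite[Section 5]{LL23}. The idea of differentiating a Dirichlet eigenfunction to get a trial function goes back to Payne \cite{Pa55}.

\begin{proposition}[Single crossing]\label{crossing}
If $-1<a\leq1$ then for some $r_0\in(0,1)$ one has $g^2<c$ on $(0,r_0)$ and $g^2>c$ on $(r_0,1)$.
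\end{proposition}

\begin{proof}
By \eqref{ode}, the function $rg'$ starts from $0$, increases while $\Lambda r^2<1$, and decreases afterward. Thus $g^2$ rises strictly from $0$ to its maximum, passing its mean value $c$ on the way, and then falls strictly on whatever remains of the interval. It ends at $g(1)^2\geq c$, by \eqref{rellich} and the positivity of $\Lambda$.
\end{proof}

The inequality $g(1)^2\geq c$ is equivalent to the condition verified by Bessel functions in \cite{FL20} and called ``front-loaded'' in \cite{LL23}.

\section{\bf Center of mass}

The following normalization is due to Szeg\H{o} \cite{S54}, and the proof to Hersch \cite{H70}.

\begin{lemma}[Orthogonality]\label{center}
Let $\Omega$ be Jordan--Lipschitz and let $v_1\in L^1(\Omega)$ be real with positive integral. Then $\int_\Omega(u\circ f^{-1})\,v_1\,dx=0$ for some conformal map $f$ of $\D$ onto $\Omega$.
\end{lemma}

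\begin{proof}
Let $h$ map $\Omega$ conformally onto $\D$. The function $h_\zeta=(h+\zeta)/(1+\overline\zeta h)$ is another such map when $|\zeta|<1$, and is the constant $\zeta$ when $|\zeta|=1$. By dominated convergence, $\int_\Omega(u\circ h_\zeta)\,v_1\,dx$ is continuous in $\zeta\in\overline\D$. On the unit circle it equals $\zeta\,g(1)\int_\Omega v_1\,dx$, which winds once around the origin. Hence it vanishes at some $\zeta\in\D$. Take $f=h_\zeta^{-1}$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{mainproof}

The left side of \eqref{mainineq} is invariant under dilation. Thus disks give equality, and we may assume $A(\Omega)=\pi$. Take $a=\alpha/2\pi\in[-1,1]$ in Section \ref{disk}, and abbreviate $\lambda_2=\lambda_2\big(\Omega;\alpha/L(\Omega)\big)$. By Proposition \ref{second}, we must show $\lambda_2\leq\Lambda$, with equality only for a disk.

Apply Lemma \ref{center} to a first eigenfunction $v_1\geq0$ of $\Omega$, and let $v=u\circ f^{-1}$. This function is continuous on $\overline\Omega$, has modulus $g(1)$ on $\partial\Omega$, and has the same Dirichlet integral as $u$ by conformal invariance. So $v\in H^1(\Omega)$, and the numerator of $Q[v]$ is
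\[
\int_\D|\nabla u|^2\,dx+\alpha g(1)^2=\Lambda\int_\D|u|^2\,dx=\pi c\Lambda .
\]
The denominator is $\int_\D|u|^2|f'|^2\,dx=\pi\int_0^1g^2m\,2r\,dr$, where $m(r)$ is the average of $|f'|^2$ over the circle of radius $r$. By the Rayleigh principle,
\begin{equation}\label{trial}
\lambda_2\leq Q[v]=\frac{c\,\Lambda}{\int_0^1g^2m\,2r\,dr}.
\end{equation}

\subsection*{Case (i). Parameter $-2\pi<\alpha\leq2\pi$}
Suppose $\Omega$ is not a disk. Then $f'(z)=\sum b_nz^n$ is nonconstant, and so $m(r)=\sum|b_n|^2r^{2n}$ is strictly increasing. With respect to the probability measure $2r\,dr$, the function $m$ has mean $A(\Omega)/\pi=1$ and $g^2$ has mean $c$. Hence, as in Chebyshev's integral inequality,
\[
\int_0^1g^2m\,2r\,dr-c=\int_0^1\big(g(r)^2-c\big)\big(m(r)-m(r_0)\big)\,2r\,dr>0,
\]
because the two factors have the same sign by Proposition \ref{crossing}. Since $\Lambda>0$, it follows from \eqref{trial} that $\lambda_2<\Lambda$.

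\subsection*{Case (ii). Parameter $\alpha=-2\pi$}
Now $\Lambda=0$ and $v=f^{-1}$, and \eqref{trial} says $\lambda_2\leq0$. Suppose equality holds. Then $v$ is an eigenfunction with eigenvalue $0$, meaning
\[
\int_{\partial\Omega}v\psi\,ds=\ell\int_\Omega\nabla v\cdot\nabla\psi\,dx,\qquad\psi\in H^1(\Omega),
\]
where $\ell=L(\Omega)/2\pi$ and the dot product is bilinear. The Cauchy--Riemann equations give $\nabla v\cdot\nabla v=0$, and so choosing $\psi=v^{n-1}$ shows $\int_{\partial\Omega}v^n\,ds=0$ for all $n\geq1$. Thus $v$ carries arclength to a positive measure on the circle whose Fourier coefficients all vanish except the zeroth. That measure must be $\ell\,d\theta$. In other words, $\theta\mapsto f(e^{i\theta})$ parametrizes $\partial\Omega$ proportionally to arclength. In particular it is Lipschitz, with derivative of modulus $\ell$ almost everywhere.

For small $t>0$, consider
\[
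F_t(z)=\frac{f(e^{it}z)-f(z)}{tz},\qquad F_t(0)=\frac{e^{it}-1}{t}\,f'(0).
\]
This function is holomorphic on $\D$ and continuous on $\overline\D$, and it has no zeros because $f$ is injective on $\overline\D$. Hence, with $P$ denoting the Poisson kernel,
\begin{equation}\label{poisson}
\log|F_t(z)|=\frac1{2\pi}\int_0^{2\pi}P(z,e^{i\theta})\log|F_t(e^{i\theta})|\,d\theta,\qquad z\in\D .
\end{equation}
The number $t|F_t(e^{i\theta})|$ is the length of the chord of a boundary arc of length $\ell t$. By compactness of $\partial\Omega$, there is a constant $K$ such that every sufficiently short arc lies on a $K$-Lipschitz graph, in rotated coordinates. Therefore
\[
\ell/\sqrt{1+K^2}\leq|F_t(e^{i\theta})|\leq\ell .
\]
As $t\to0$ we have $|F_t|\to\ell$ almost everywhere on the circle, and $F_t\to if'$ in the disk. Bounded convergence in \eqref{poisson} gives $|f'|\equiv\ell$ on $\D$. Thus $f'$ is constant and $\Omega$ is a disk. \qed

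\medskip
The difference quotient is borrowed from the classical proof of Lindel\"of's theorem on smooth curves \cite[Section 3.2]{P92}, where one studies its argument rather than its modulus. The last step needs more than rectifiability of the boundary, in view of Keldysh and Lavrentiev's examples \cite{KL37}.

\section{\bf Proof of Theorem \ref{sharp}}\label{sharpproof}

Let $a=\alpha/2\pi$, so that $|a|>1$ and the right side of \eqref{rellich} is negative. We exploit this change of sign by adding mass near the boundary of the disk.

The spectrum of $\D$ still satisfies $\lambda_1<\lambda_2=\lambda_3=\Lambda<\lambda_4$. Indeed, $\Lambda$ is simple in each of the modes $n=\pm1$, and
\begin{equation}\label{gap}
Q_n\geq\Lambda+n^2-1,\qquad n\neq0,
\end{equation}
so that we need only check that the second radial eigenvalue exceeds $\Lambda$. For $a<-1$ this was shown in proving Proposition \ref{second}. For $a>1$, that eigenvalue is at least the second radial Neumann eigenvalue $\lN$. If $\varphi$ is the corresponding Neumann eigenfunction then $Q_1[\varphi']=\lN$ by \eqref{square}. Since $\varphi'(1)=0$, the function $\varphi'$ is not a minimizer, and so $\Lambda<\lN$.

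\subsection*{Step 1. Perturbing the mass}
For $N\geq3$ and small $\e$, the map $f(z)=z+\e z^{N+1}/(N+1)$ is conformal on a neighborhood of $\overline\D$, with
\[
|f'|^2=1+2\e r^N\cos N\theta+\e^2r^{2N},\qquad A\big(f(\D)\big)=\pi\Big(1+\frac{\e^2}{N+1}\Big).
\]
Let $H$ be the operator $-\Delta$ on $\D$ with Robin parameter $a$, and consider
\begin{equation}\label{weighted}
Hw=\mu|f'|^2w .
\end{equation}
At $\e=0$, the eigenvalue $\Lambda$ is simple in the invariant class of functions with $w(e^{2\pi i/N}z)=e^{2\pi i/N}w(z)$. A simple eigenvalue and its eigenfunction depend analytically on $\e$ \cite[Chapter VII]{K76}, say
\[
\mu=\Lambda+\e\mu_1+\e^2\mu_2+\cdots,\qquad w=u+\e w_1+\e^2w_2+\cdots .
\]
Since $\overline w$ is an independent eigenfunction, continuity of the spectrum shows that $\mu$ is both the second and third eigenvalue of \eqref{weighted} when $\e$ is small.

Put $\Phi=2r^N(\cos N\theta)u$, which involves only the modes $n=1\pm N$. Comparing powers of $\e$ gives
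\begin{align*}
(H-\Lambda)w_1&=\Lambda\Phi+\mu_1u,\\
(H-\Lambda)w_2&=2\Lambda r^N(\cos N\theta)w_1+(\Lambda r^{2N}+\mu_2)u .
\end{align*}
Taking inner products with $u$, we find $\mu_1=0$ and
\[
\pi c\,\mu_2=-\Lambda\int_\D r^{2N}|u|^2\,dx-\Lambda^2\big\langle(H-\Lambda)^{-1}\Phi,\Phi\big\rangle .
\]
As $N\to\infty$, the integral equals $\pi\big(g(1)^2+o(1)\big)/(N+1)$, and the inner product is $O(N^{-2})$ by \eqref{gap}. Hence by \eqref{rellich}, the coefficient of $\e^2$ in $\mu A\big(f(\D)\big)/\pi$ is
\[
\mu_2+\frac{\Lambda}{N+1}=\frac{\Lambda\big(c-g(1)^2\big)+o(1)}{c\,(N+1)}=\frac{(a^2-1)g(1)^2+o(1)}{c\,(N+1)} .
\]
Fix $N$ so large that this is positive. We may then fix a small $\e$, and a number $\mu_*<\mu$, such that
\begin{equation}\label{gain}
\mu_*A\big(f(\D)\big)>\pi\Lambda .
\end{equation}

\subsection*{Step 2. Corrugating the boundary}
The boundary measure in \eqref{weighted} is $d\theta$ rather than arclength on $\partial f(\D)$. We correct this by boundary oscillations, a device used for Steklov eigenvalues by Bucur and Nahon \cite{BN21} and for Robin eigenvalues by Wang and Wang \cite{WW26}. Choose $M>\max_{\partial\D}|f'|$ and define
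\[
\beta(\theta)=\big(M^2|f'(e^{i\theta})|^{-2}-1\big)^{1/2},\qquad R_j(\theta)=1+\beta(\theta)\operatorname{dist}(\theta,2\pi\Z/j).
\]
Let $D_j=\{re^{i\theta}:0\leq r<R_j(\theta)\}$. For large $j$ the domain $\Omega_j=f(D_j)$ is Jordan--Lipschitz, and $A(\Omega_j)\to A\big(f(\D)\big)$. Since $R_j=1+O(1/j)$ and $|R_j'|=\beta+O(1/j)$, arclength on $\partial\Omega_j$ is $ds=\big(M+O(1/j)\big)\,d\theta$, and so
\begin{equation}\label{measure}
\frac{\alpha}{L(\Omega_j)}\,ds=\big(a+O(1/j)\big)\,d\theta .
\end{equation}

Now let $w\in H^1(D_j)$ have $H^1$ norm $1$. Constants $C$ below are independent of $j$ and $w$. The one-dimensional Sobolev inequality along rays gives
\[
\int_0^{2\pi}\max_{1/2\leq r\leq R_j(\theta)}|w(re^{i\theta})|^2\,d\theta\leq C .
\]
Consequently $\int_{D_j\setminus\D}|w|^2\,dx\leq C/j$, and
\[
\int_0^{2\pi}\Big||w(R_je^{i\theta})|^2-|w(e^{i\theta})|^2\Big|\,d\theta\leq2\int_{D_j\setminus\D}|w||\nabla w|\,dx\leq Cj^{-1/2}.
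\]
Impose one linear condition, that $w|_\D$ be orthogonal in $L^2(\D,|f'|^2dx)$ to the first eigenfunction of \eqref{weighted}. Then the quantity
\[
\int_\D\big(|\nabla w|^2-\mu_*|f'|^2|w|^2\big)\,dx+a\int_{\partial\D}|w|^2\,d\theta
\]
is at least $(\mu-\mu_*)\int_\D|f'|^2|w|^2\,dx$. By the trace inequality it is also at least $\int_\D\big(\frac12|\nabla w|^2-C|w|^2\big)\,dx$. Hence it is at least $\eta\|w\|_{H^1(\D)}^2$ for a fixed $\eta\in(0,1)$. Combining this bound with \eqref{measure} and the estimates on $D_j\setminus\D$, we see that $v=w\circ f^{-1}$ satisfies
\[
\int_{\Omega_j}\big(|\nabla v|^2-\mu_*|v|^2\big)\,dx+\frac{\alpha}{L(\Omega_j)}\int_{\partial\Omega_j}|v|^2\,ds\geq\eta-Cj^{-1/2}>0
\]
for large $j$. The max--min principle gives $\lambda_2\big(\Omega_j;\alpha/L(\Omega_j)\big)\geq\mu_*$. By \eqref{gain}, the domain $\Omega_j$ violates \eqref{mainineq} once $j$ is large enough. \qed

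\begin{thebibliography}{99}

\bibitem{BN21} D. Bucur and M. Nahon, \emph{Stability and instability issues of the Weinstock inequality}, Trans. Amer. Math. Soc. 374 (2021), 2201--2223. arXiv:2004.07784.

\bibitem{FL20} P. Freitas and R. S. Laugesen, \emph{From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way}, Canad. J. Math. 72 (2020), 1024--1043. arXiv:1811.05573.

\bibitem{FL21} P. Freitas and R. S. Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. 143 (2021), 969--994. arXiv:1810.07461.

\bibitem{GL21} A. Girouard and R. S. Laugesen, \emph{Robin spectrum: two disks maximize the third eigenvalue}, arXiv:1907.13173.

\bibitem{H70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{K76} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, Berlin, 1976.

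\bibitem{KL37} M. Keldysh and M. Lavrentiev, \emph{Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. 54 (1937), 1--38.

\bibitem{KL25} H. N. Kim and R. S. Laugesen, \emph{Two disks maximize the third Robin eigenvalue: positive parameters}, arXiv:2501.15029.

\bibitem{LL23} J. J. Langford and R. S. Laugesen, \emph{Maximizing the second Robin eigenvalue of simply connected curved membranes}, arXiv:2305.11090.

\bibitem{Pa55} L. E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. 4 (1955), 517--529.

\bibitem{P92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{R40} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{S54} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

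\bibitem{V26} D. Vinokurov, \emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains}, arXiv:2604.03418.

\bibitem{WW26} X. Wang and Z. Wang, \emph{On the isoperimetric inequality for the third Robin eigenvalue on surfaces}, arXiv:2610.34134.

\bibitem{We54} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}

\end{document}
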